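\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{mytheorem}{Theorem}[subsection]
\newtheorem{lemma}[mytheorem]{Lemma}
\newtheorem{proposition}[mytheorem]{Proposition}
\newtheorem{remark}[mytheorem]{Remark}

\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\tF{\mathsf{F}}
\def\tV{\mathsf{V}}
\def\La{\Lambda}
\newcommand{\Kpinf}{K_{\infty}^{(p)}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Mazur's conjecture over function fields]{Mazur's conjecture for abelian varieties over\\ function fields: towers of geometric origin}
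\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound Mordell--Weil ranks, and prove that almost all twisted central $L$-values are non-zero, in ramified $\ZZ_p$-extensions of function fields that have geometric origin and non-zero weight. The result covers constant ordinary abelian varieties in all such towers. It also covers arbitrary ordinary abelian varieties in the towers attached to their own torsion, provided that no bad place splits completely. In weight zero we give a counterexample for every constant ordinary elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the analogue of Mazur's finite generation conjecture for a class of ramified $\ZZ_p$-extensions in characteristic $p$, and shows that the analogue is false in general, even for constant ordinary elliptic curves. Let $p$ be any prime and let $K$ be a global function field whose constant field $\FF$ has $q=p^a$ elements. Let $L/K$ be a $\ZZ_p$-extension, ramified at finitely many places, with layers $K_n$, Galois group $\Gamma$ and Iwasawa algebra $\La=\ZZ_p[[\Gamma]]$. For an abelian variety $A/K$, write $X_p(A/L)$ for the dual of $\Sel_{p^\infty}(A/L)$.

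Mazur \cite{Maz72} conjectured that over the cyclotomic $\ZZ_p$-extension of a number field the Mordell--Weil group is finitely generated and, in the good ordinary case, the dual Selmer group is torsion. For elliptic curves over $\QQ$ this is the theorem of Kato \cite{Ka} and Rohrlich \cite{Ro}. The Main Conjecture does not decide the question. When $A$ is constant and ordinary, Lai, Longhi, Tan and Trihan \cite{LLTT} prove that a $p$-adic $L$-function $\cL_{A,L}$ generates the characteristic ideal of $X_p(A/L)$, but both might be zero. The same possibility is left open by the recent work of Tan, Trihan and Tsoi \cite{TTT} on semistable elliptic curves.

For the constant extension $\Kpinf$ finite generation modulo torsion is classical, so we assume throughout that $L/K$ is ramified. The cyclotomic character comes from the cohomology of a variety, and we consider the towers that share this property. Call a $p$-adic representation of $G_K$ \emph{geometric of weight $w$} if it is a subquotient of $\coh^w_{\text{\'et}}(Y_{\bar K},\QQ_p)$ for some smooth projective $Y/K$ (compare \cite{Wan}). Let $\eta\colon G_K\to\ZZ_p^\times$ be a geometric character of weight $w$. For $c\in\ZZ_p^\times$, let $\langle c\rangle$ be the character of $\Gal(\bar\FF/\FF)$ that sends the geometric Frobenius to $c$. If
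$$\kappa:=\eta\cdot\langle c\rangle^{-1}$$
has infinite order, its image modulo torsion is the Galois group of a $\ZZ_p$-extension $L(\eta,c)/K$. We say that the pair $(\eta,c)$ has \emph{weight zero} if $c$ is an algebraic number whose complex absolute values all equal $q^{w/2}$, and \emph{non-zero weight} otherwise. In particular $(\eta,1)$ has non-zero weight whenever $w>0$.

We call $A/K$ \emph{ordinary} if $A(\bar K)[p]$ has order $p^{\dim A}$; this is no condition on its reductions. Then $\delta_A:=\det\coh^1_{\text{\'et}}(A_{\bar K},\QQ_p)$ is geometric of weight $\dim A$, and we call $L(\delta_A,1)$ the \emph{Igusa tower} of $A$. For any $A$, let $A_n$ be the new part of $\Res_{K_n/K}A$ (see \S\ref{su:new}).

\begin{theorem}\label{t:main}
Let $L=L(\eta,c)$, where $(\eta,c)$ has non-zero weight. Suppose that $A/K$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $A$ is defined over $\FF$ and each of its simple factors has positive $p$-rank;
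\item[(b)] $A$ is ordinary, $\eta$ is a positive power of $\delta_A$, and $A$ has potentially good reduction at each place that splits completely in $L$.
\end{enumerate}
Then $A(L)$ is finitely generated modulo torsion, and $L(A,\omega,1)\neq0$ for all but finitely many finite order characters $\omega$ of $\Gamma$. For all large $n$, the Tate--Shafarevich group of $A_n/K$ is finite and the Birch and Swinnerton-Dyer conjecture holds for $A_n/K$.

If $A$ is constant and ordinary, then moreover $\cL_{A,L'}\ne0$ and $X_p(A/L')$ is torsion for every finitely ramified $\ZZ_p^d$-extension $L'/K$ containing $L$.
\end{theorem}

The last condition in (b) is made explicit by Lemma \ref{l:raynaud}. For the Igusa tower it says that $A$ has no place of potentially totally toric reduction. For a non-isotrivial elliptic curve it excludes the Igusa tower and nothing else. The towers in (b) ramify exactly where the reduction is not potentially ordinary. They therefore lie outside the framework of \cite{LLTT,TTT}, and $X_p(A/L)$ need not even be finitely generated over $\La$ \cite{Tan}.

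If $L(\eta,1)$ is ramified, every ramified $\ZZ_p$-extension inside the $\ZZ_p^2$-extension $L(\eta,1)\Kpinf$ has the form $L(\eta^m,c)$ with $m\geq1$. Thus Theorem \ref{t:main} is also an analogue of Mazur's growth number conjecture for imaginary quadratic fields (\cite[\S18]{Maz83}; see \cite{Lim} for recent progress), with the towers of weight zero in the role of the anticyclotomic one. These towers are genuine exceptions.

\begin{theorem}\label{t:counter}
Let $E/\FF$ be any ordinary elliptic curve and let $r\geq1$. There are a function field $K$ with constant field $\FF$ and a pair $(\eta,c)$ of weight zero such that, for $L=L(\eta,c)$, we have $\cL_{E,L}=0$ and
$$\rank E(K_n)\geq 2rp^n\qquad\text{for all }n\geq0.$$
The module $X_p(E/L)$ is not torsion, and neither is the dual of the fine Selmer group of $E$ over $L$.
\end{theorem}

Let us recall what was known. If $A$ has ordinary reduction at the ramified places, $X_p$ is torsion over $\ZZ_p^d$-extensions that contain $\Kpinf$ \cite{OT,Tan}. Specialization then gives torsion outside an unspecified set of exceptional subextensions. To our knowledge, a prescribed ramified $\ZZ_p$-extension could be handled only under an additional assumption, such as the finiteness of $\Sel_{p^\infty}(A/K)$. The earlier examples of unbounded rank and of non-torsion $X_p$ that we know \cite{Br,LLTT15} concern non-constant curves in dihedral towers. In Theorem \ref{t:counter} parity plays no part (Remark \ref{r:parity}).

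For the proof of Theorem \ref{t:main}, we attach to a $p$-adic representation a polynomial with coefficients in $\La$, following Mazur--Wiles \cite{MW} and Crew \cite{Cr}. In \S\ref{s:weights} we show that it has no constant root, by evaluating at high powers of $\kappa$ and applying the Riemann hypothesis to varieties of growing dimension. The passage to high weight is borrowed from Hida theory. This settles case (a). In \S\ref{s:ord} we show that at a ramified place the new points of the $n$th layer are divisible by any given power of the Verschiebung once $n$ is large, in the spirit of Coates and Greenberg \cite{CG}. This reduces case (b) to the same non-vanishing statement. Theorem \ref{t:counter} is proved in \S\ref{s:exc}. Its source is the special shape of the $U_p$-eigenvalue in a family of forms with complex multiplication, a property studied by Hida \cite{Hi}.

Three natural cases are not settled here: constant abelian varieties of $p$-rank zero, non-constant abelian varieties in towers unrelated to $\delta_A$, and the Igusa tower of a non-isotrivial elliptic curve. In \S\ref{su:split} we show that the estimate behind case (b) can fail for the last of these.

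\section{Settings and preliminary results}

\subsection{Basic notation}
Let $C/\FF$ be the smooth projective curve with function field $K$, and let $S\neq\emptyset$ be the set of places ramified in $L$. We write $\bar K$ for an algebraic closure and $G_K=\mathrm{Aut}(\bar K/K)$. Decomposition and inertia groups are denoted $G_v$ and $I_v$. For $v\notin S$, the element $[v]\in\Gamma$ is the arithmetic Frobenius. For an $\FF$-scheme $X$ we put $\bar X=X\times_\FF\bar\FF$, and $\Phi$ is the geometric Frobenius. Cohomology is \'etale unless it is marked as flat.

Fix embeddings of $\bar\QQ$ in $\mathbb C$ and in $\bar\QQ_p$. A \emph{Weil number of weight $w$} is an algebraic number whose complex absolute values all equal $q^{w/2}$.

Fix a topological generator $\gamma$ of $\Gamma$ and put
$$\sigma_n:=\gamma^{p^{n-1}},\qquad \tau_n:=\sigma_n-1,\qquad \La_{n,j}:=\La/(p^j,\gamma^{p^n}-1).$$
The involution of $\La$ given by $\gamma\mapsto\gamma^{-1}$ is written $h\mapsto h^\sharp$. Let $h\neq0$ be an element of $\La$, or of a finite scalar extension of $\La$. By Weierstrass preparation, $h$ is killed by only finitely many continuous characters of $\Gamma$, and there is an integer $\mu(h)\ge 0$ such that
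\begin{equation}\label{e:mu}
\ord_p\omega(h)\leq\mu(h)\quad\text{for all $\omega$ of sufficiently large finite order.}
\end{equation}
If $\omega$ has order $p^n$, then $\ord_p\omega(\tau_n)=1/(p-1)\leq1$.

\subsection{The new part}\label{su:new}
Define $A_n$ to be the image of the endomorphism $\tau_n$ of $\Res_{K_n/K}A$. Then $\Res_{K_n/K}A$ is isogenous to $A_n\times\Res_{K_{n-1}/K}A$. Hence $\Sel_{p^\infty}(A_n/K)$ and $\tau_n\Sel_{p^\infty}(A/K_n)$ have the same $\ZZ_p$-corank, and
\begin{equation}\label{e:LAn}
L(A_n,s)=\prod_{\omega\text{ of order }p^n}L(A,\omega,s).
\end{equation}
Each factor is holomorphic at $s=1$, since its poles have real part $1/2$ or $3/2$.

We shall use the theorem of Kato and Trihan \cite{KT}: if the $p$-primary part of the Tate--Shafarevich group of an abelian variety over $K$ is finite, then the whole group is finite and the Birch and Swinnerton-Dyer conjecture holds for that variety.

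\begin{lemma}\label{l:fg}
If $A_n(K)$ is finite for all large $n$, then $A(L)$ is finitely generated modulo torsion.
\end{lemma}

\begin{proof}
Let $D$ be the torsion subgroup of $A(L)$. For large $m$, the group $\Gamma'=\Gal(L/K_m)$ acts trivially on $A(L)/D$. This gives an exact sequence
$$A(K_m)\lr A(L)/D\lr \coh^1(\Gamma',D)=D[p^\infty]/(\gamma^{p^m}-1).$$
The last group is finite, because $D[p^\infty]$ is cofinitely generated and $\gamma^{p^m}-1$ has finite kernel on it.
\end{proof}

\subsection{Cohomology with compact support}\label{su:P}
Let $T$ be a stable lattice in a $p$-adic representation $V$ of $G_K$. Let $\Sigma\supset S$ be a finite set of places outside which $V$ is unramified. Put $U=C-\Sigma$, and let $U_n\to U$ be the cover corresponding to $K_n$. For a $\La$-module $N$, we let $g\in G_K$ act on $T\otimes_{\ZZ_p}N$ as $g\otimes g^{-1}$.

Recall that a constructible $p$-primary sheaf on $\bar C$ has finite cohomology, which vanishes in degrees $\geq2$ \cite[X.5.2, XIV.1.2]{SGA4}. Since $U$ is affine, a finite locally constant $p$-primary sheaf on $\bar U$ has compactly supported cohomology in degree $1$ only. In particular $\coh^1_c(\bar U,-)$ is exact on such sheaves, and hence on lisse $\QQ_p$-sheaves.

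\begin{lemma}\label{l:P}
There is a free $\La$-module $P(T)$ of finite rank, with a linear action of $\Phi$, such that $\coh^1_c(\bar U,T\otimes N)=P(T)\otimes_\La N$ functorially in the finite $\La$-module $N$.
\end{lemma}

\begin{proof}
Let $\mathfrak a\subset\La$ be an open ideal. On finite $\La/\mathfrak a$-modules the functor $N\mapsto\coh^1_c(\bar U,T\otimes N)$ is exact and linear, with finite values. So it is the tensor product with its value $P_{\mathfrak a}$ at $\La/\mathfrak a$, and $P_{\mathfrak a}$ is flat, hence free. Take $P(T)=\varprojlim P_{\mathfrak a}$.
\end{proof}

Define
$$f_V(u):=\det\big(1-u\Phi\mid P(T)\big)\in\La[u].$$
For every continuous character $\omega\colon\Gamma\to\bar\QQ_p^\times$ we have
\begin{equation}\label{e:spec}
\omega(f_V)(u)=\det\big(1-u\Phi\mid\coh^1_c(\bar U,V\otimes\omega^{-1})\big),
\end{equation}
so $f_V$ does not depend on the lattice. Put $P_{n,j}=P(T)\otimes_\La\La_{n,j}$. Shapiro's lemma and the Hochschild--Serre spectral sequence give an exact sequence of $\La$-modules
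\begin{equation}\label{e:HS}
0\lr\coh^1_c(U_n,T/p^j)\lr P_{n,j}\xrightarrow{\,1-\Phi\,}P_{n,j}\lr\coh^2_c(U_n,T/p^j)\lr0.
\end{equation}
Therefore $f_V(1)$ annihilates both outer terms, for all $n$ and $j$.

\subsection{The Stickelberger series}
Put
$$\Theta(u):=\prod_{v\notin S}\big(1-[v]u^{\deg v}\big)^{-1}\in\La[[u]].$$
Its coefficients tend to zero \cite[\S4.1]{LLTT}, so it can be evaluated at $p$-adic units. If $A/\FF$ is ordinary and $\alpha_1,\dots,\alpha_g$ are the unit eigenvalues of its Frobenius, then by definition
\begin{equation}\label{e:padicL}
\cL_{A,L}=\prod_{i=1}^g\Theta(\alpha_i^{-1})\,\Theta(\alpha_i^{-1})^\sharp.
\end{equation}
By \cite[Theorem 1]{LLTT}, $X_p(A/L)$ is torsion if and only if $\cL_{A,L}\neq0$. The definition and the criterion apply equally to $\ZZ_p^d$-extensions.

\begin{lemma}\label{l:crew}
Take $\Sigma=S$, and let $\alpha\in\bar\QQ_p$ be a unit. Then $\Theta(\alpha^{-1})=0$ if and only if $f_{\QQ_p}(\alpha^{-1})=0$.
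\end{lemma}

\begin{proof}
A character $\omega$ of large finite order is ramified at every place of $S$, so $\omega(\Theta)(u)$ is a polynomial. Its unit reciprocal roots are the eigenvalues of $\Phi$ on $\coh^1_c(\bar U,\omega^{-1})$ \cite{Cr}. By \eqref{e:spec}, $\omega$ kills $\Theta(\alpha^{-1})$ if and only if it kills $f_{\QQ_p}(\alpha^{-1})$. Now use Weierstrass preparation.
\end{proof}

\section{The Frobenius weights}\label{s:weights}

\subsection{Purity}
Let $X$ be smooth and projective over an algebraically closed field of characteristic $p$. Then $\coh^i(X,\QQ_p)$ is the subspace of rational crystalline cohomology fixed by the absolute Frobenius \cite[II.5]{Il}. We need two consequences.
\begin{enumerate}
\item[(W1)] If $X/\FF$ is smooth and projective, the eigenvalues of $\Phi$ on $\coh^i(\bar X,\QQ_p)$ are Weil numbers of weight $i$ \cite{KMe}.
\item[(W2)] A surjective morphism of smooth projective varieties induces an injection on $\coh^i(-,\QQ_p)$, since it does so on rational crystalline cohomology.
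\end{enumerate}

Let $\varphi$ be a proper morphism to $C$. There is a dense open subset on which all $R^i\varphi_*\ZZ/p$ are locally constant, and then so are all $R^i\varphi_*\ZZ/p^j$. By proper base change and (W1), a geometric representation $W$ of weight $w$ is therefore finitely ramified, and the eigenvalues of $\Phi$ on $\coh^0(\bar U,W)$ are Weil numbers of weight $w$. By the K\"unneth formula, a tensor product of geometric representations is geometric, and the weights add.

For a representation $W$ unramified on $U$, let $\coh^1_!(W)$ be the image of $\coh^1_c(\bar U,W)$ in $\coh^1(\bar U,W)$. It does not change when $U$ shrinks, and there is an exact sequence
\begin{equation}\label{e:boundary}
0\to\coh^0(\bar U,W)\to\bigoplus_{x\in\bar C-\bar U}W^{I_x}\to\coh^1_c(\bar U,W)\to\coh^1_!(W)\to0.
\end{equation}

\begin{proposition}\label{p:pure}
If $W$ is geometric of weight $w$, then every eigenvalue of $\Phi$ on $\coh^1_!(W)$ is a Weil number of weight $w$ or $w+1$.
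\end{proposition}

\begin{proof}
Let $W$ be a subquotient of $H=\coh^w(Y_{\bar K},\QQ_p)$. We first treat $H$. Choose a flat projective model of $Y$ over $C$. By \cite[Theorem 4.1]{dJ96} it has an alteration $X$ that is smooth and projective over $\FF$. Let $\varphi\colon X\to C$ be the projection and put
$$\mathcal R_j=R^w\varphi_*\ZZ/p^j,\qquad H'=\coh^w(X_{\bar K},\QQ_p).$$
Shrink $U$ so that all $\mathcal R_j$ are locally constant on it. The map $\coh^1_c(\bar U,\mathcal R_j)\to\coh^1(\bar U,\mathcal R_j)$ factors through $\coh^1(\bar C,\mathcal R_j)$. The Leray spectral sequence of $\varphi$ has only two columns, so this last group injects into $\coh^{w+1}(\bar X,\ZZ/p^j)$. Passing to the limit, we find that $\coh^1_!(H')$ is a subquotient of $\coh^{w+1}(\bar X,\QQ_p)$. It has weight $w+1$ by (W1).

We claim that $H$ is a direct summand of $H'$. Choose a smooth projective alteration $Y'$ of the reduced scheme underlying $X_{\bar K}$. The composite $Y'\to Y_{\bar K}$ is surjective and generically finite. The injection (W2) has a retraction, namely the crystalline push-forward divided by the degree on each component. This gives a retraction $H'\to H$ that is equivariant for an open subgroup of $G_K$, and averaging proves the claim. Hence $\coh^1_!(H)$ has weight $w+1$.

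Now let $H_1\subset H$ be a subrepresentation with quotient $W$. The kernel of $\coh^1_!(H_1)\to\coh^1_!(H)$ is a subquotient of $\coh^0(\bar U,H/H_1)$, which has weight $w$. The map $\coh^1_!(H_1)\to\coh^1_!(W)$ is surjective, because $\coh^1_c(\bar U,-)$ is exact.
\end{proof}

\subsection{Non-vanishing}

\begin{mytheorem}\label{t:nonzero}
Let $L=L(\eta,c)$, where $(\eta,c)$ has non-zero weight. Let $V$ and $\Sigma$ be as in \S\ref{su:P}. Assume that $V\otimes\eta$ is geometric and that no place of $\Sigma$ splits completely in $L$. Then $f_V(\alpha^{-1})\neq0$ for every $\alpha\in\bar\QQ_p^\times$.
\end{mytheorem}

\begin{proof}
Let $w$ and $w'$ be the weights of $\eta$ and $V\otimes\eta$. Let $k$ run through the positive multiples of $2(p-1)$, so that $\kappa^k$ is a character of $\Gamma$. Suppose that $f_V(\alpha^{-1})=0$. By \eqref{e:spec}, $\alpha$ is an eigenvalue of $\Phi$ on $\coh^1_c(\bar U,V\otimes\kappa^k)$ for every $k$.

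If $\alpha$ occurs in the local term of \eqref{e:boundary} above $v\in\Sigma$, then $V\otimes\bar\QQ_p$ contains the character $\langle\alpha\rangle\kappa^{-k}$ of $G_v$. Since $v$ does not split completely, $\kappa$ has infinite order on $G_v$, and these characters are pairwise distinct. So this happens for finitely many $k$ only.

For all large $k$ it follows that $\alpha$ is an eigenvalue on $\coh^1_!(V\otimes\kappa^k)$. Equivalently, $\alpha c^k$ is an eigenvalue on $\coh^1_!(V\otimes\eta^k)$. By Proposition \ref{p:pure}, $\alpha c^k$ is a Weil number of weight $w'+(k-1)w+\epsilon_k$, with $\epsilon_k\in\{0,1\}$. Dividing $\alpha c^{2k}$ by $\alpha c^k$, we see that $c$ is algebraic and that each of its complex absolute values equals
$$q^{w/2+(\epsilon_{2k}-\epsilon_k)/2k}.$$
Letting $k$ tend to infinity shows that $(\eta,c)$ has weight zero, a contradiction.
\end{proof}

\subsection{Constant abelian varieties}
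We prove case (a) of Theorem \ref{t:main}, together with its last assertion. Apply Theorem \ref{t:nonzero} with $V=\QQ_p$ and $\Sigma=S$. By Lemma \ref{l:crew},
\begin{equation}\label{e:thetanot0}
\Theta(\alpha^{-1})\neq0\quad\text{for every unit }\alpha\in\bar\QQ_p.
\end{equation}
Let $\omega$ have large finite order. The Frobenius eigenvalues $\beta$ of $A/\FF$ are permuted by $\beta\mapsto q/\beta$, so
$$L(A,\omega,1)=\prod_\beta\omega(\Theta)(\beta^{-1}),$$
where $\omega(\Theta)$ is a polynomial with coefficients in $\bar\QQ$. Suppose that the factor at $\beta$ vanishes. The eigenvalues of a simple factor of $A$ form a single Galois orbit, and by hypothesis this orbit contains a $p$-adic unit. So there is $\rho\in\Gal(\bar\QQ/\QQ)$ such that $\alpha=\rho(\beta)$ is a unit. Then $\rho\circ\omega$ kills $\Theta(\alpha^{-1})$. There are finitely many $\alpha$, so \eqref{e:thetanot0} bounds the order of $\omega$. Hence $L(A,\omega,1)\neq0$ for almost all $\omega$.

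The Tate--Shafarevich group of $A/K_n$ is finite \cite{Mi68}. So the theorem of Kato and Trihan applies to $A_n$, and \eqref{e:LAn} shows that $A_n(K)$ is finite for large $n$. Lemma \ref{l:fg} completes case (a).

Finally let $A$ be ordinary, and let $L'\supset L$ have ramification locus $S'$. The Stickelberger series of $L'$, evaluated at $\alpha_i^{-1}$, projects to
$$\Theta(\alpha_i^{-1})\prod_{v\in S'-S}\big(1-[v]\alpha_i^{-\deg v}\big).$$
This is non-zero by \eqref{e:thetanot0}, since $\alpha_i$ is not a root of unity. Thus $\cL_{A,L'}\neq0$ by \eqref{e:padicL}, and $X_p(A/L')$ is torsion. \qed

\section{Mazur's conjecture for ordinary abelian varieties}\label{s:ord}

In this section $A/K$ is ordinary of dimension $g$. Put $T_A=\varprojlim A(\bar K)[p^j]$ and $V_A=T_A\otimes\QQ_p$, so that $V_A$ is dual to $\coh^1(A_{\bar K},\QQ_p)$. Multiplication by $p^j$ is the composite of the Frobenius $\tF^j\colon A\to A^{(p^j)}$ and the Verschiebung $\tV^j\colon A^{(p^j)}\to A$. The latter is \'etale, and $\tF^j$ identifies its kernel with the Galois module $T_A/p^j$. So there is an exact sequence of group schemes
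\begin{equation}\label{e:FV}
0\lr\Ker\tF^j\lr A[p^j]\lr T_A/p^j\lr0.
\end{equation}
The Cartier dual of $\Ker\tF^j$ is $T_{A^t}/p^j$, where $A^t$ is the dual abelian variety. For a field $k\supset K$, let
$$\partial_j\colon A(k)\lr\coh^1(k,T_A/p^j)$$
be the connecting map of $\tV^j$. It is the Kummer map of $p^j$ followed by the projection in \eqref{e:FV}, and its kernel is $\tV^jA^{(p^j)}(k)$.

\subsection{The ramified places}
Here nothing is assumed about the reduction of $A$. Let $v\in S$, put $k=K_v$, and let $k_n$ be the completion of $K_n$ at a place above $v$. Let $\ord$ be the valuation on $\bar k$ with $\ord(k^\times)=\ZZ$. For large $n$, the element $\sigma_n$ lies in the inertia group of $v$.

\begin{lemma}\label{l:deep}
The number $i_n:=\min\{\ord(\sigma_nx-x): x\in\cO_{k_n}\}$ tends to infinity with $n$.
\end{lemma}

\begin{proof}
Replacing $K$ by a layer only shifts the index and rescales $\ord$. So we may assume that $v$ is totally ramified. Let $u_n\geq1$ be the largest upper ramification break of $k_n/k$. By local class field theory, it is the largest $u$ such that the unit group $1+\mathfrak m_k^u$ has non-trivial image in $\Gamma/\Gamma^{p^n}$.

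In characteristic $p$ we have $(1+\mathfrak m_k^u)^p\subset1+\mathfrak m_k^{pu}$. Hence $u_{n+1}\geq pu_n$, and $u_n\geq p^{n-1}$. For $n\geq2$, Herbrand's function has slope $p^{n-1}$ on $[u_{n-1},u_n]$. So the largest lower break $b_n$ of $k_n/k$ satisfies
$$b_n\geq p^{n-1}(u_n-u_{n-1})\geq p^{2n-3}.$$
Since $\sigma_n$ generates the last non-trivial ramification group, $i_n=(b_n+1)/p^n>p^{n-3}$.
\end{proof}

\begin{proposition}\label{p:ram}
Fix $j$. Then $\partial_j\big(\tau_nA(k_n)\big)=0$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Let $Z$ be a closed subscheme of a projective $k$-variety $X$, and choose projective models of both over $\cO_k$. For $x\in X(\bar k)$, let $\lambda_Z(x)$ be the valuation of the pull-back by $x$ of the ideal of the model of $Z$. Up to functions bounded on $X(\bar k)$, the local height $\lambda_Z$ is independent of the models and compatible with inverse images \cite[\S2]{Si}.

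The diagonal $\Delta\subset A\times A$ is the inverse image of $0$ under subtraction. For $P\in A(k_n)$, the integral points defined by $P$ and $\sigma_nP$ on a fixed projective model of $A$ agree modulo the ideal of valuation $i_n$. Therefore
$$\lambda_0(\tau_nP)=\lambda_\Delta(\sigma_nP,P)+O(1)\geq i_n-O(1),$$
with constants independent of $n$ and $P$.

Since $\tV^j$ is \'etale, it has a $k$-analytic section over some rigid polydisc around $0$. By Lemma \ref{l:deep}, this polydisc contains $\tau_nA(k_n)$ once $n$ is large. The section maps $k_n$-points to $k_n$-points, so $\tau_nA(k_n)\subset\tV^jA^{(p^j)}(k_n)$.
\end{proof}

\subsection{The unramified places}
Suppose that $A$ is semistable at $v$. We say that its reduction is \emph{ordinary} if the abelian part of the special fibre is ordinary.

\begin{lemma}\label{l:raynaud}
Let $A$ be semistable at $v$.
\begin{enumerate}
\item The character $\delta_A$ has finite order on $I_v$ if and only if the reduction at $v$ is ordinary.
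\item It has finite order on $G_v$ if and only if the reduction at $v$ is totally toric.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=K_v$. Let $B/\cO_k$ be the abelian part of the Raynaud extension of $A$, with dimension $b$ and special fibre $B_0$, and let $\Omega$ be the period lattice. The uniformization of $A$ \cite[Chapter III]{FC} gives an exact sequence of $G_v$-modules
$$0\lr V_{B_k}\lr V_A\lr \Omega\otimes\QQ_p\lr0.$$
Thus $B_k$ is ordinary, and $\delta_A^2=\delta_{B_k}^2$ on $G_v$. If $B_0$ is ordinary, then $V_{B_k}=V_{B_0}$ is unramified and $\delta_{B_k}$ has weight $b$. Both assertions follow once we show that $B_0$ is ordinary whenever $\delta_{B_k}$ has finite order on $I_v$.

After a base change we may assume that $k=\bar\FF((t))$ and that $\delta_{B_k}$ is trivial. Let $\mathbb D$ be the contravariant Dieudonn\'e crystal of $B$. Over $k$, the \'etale quotient of $B[p^\infty]$ defines a unit-root subcrystal of $\mathbb D$ of rank $b$, whose determinant is trivial. So over $k$ there is a non-zero morphism from the trivial $F$-crystal to $\bigwedge^b\mathbb D$.

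By de Jong's theorem, restriction of $F$-crystals from $\cO_k$ to $k$ is fully faithful \cite[Theorem 1.1]{dJ98}. Hence the morphism extends to $\cO_k$. A non-zero horizontal section does not vanish at $t=0$, so $0$ is a slope of $\bigwedge^b\mathbb D$ at the closed point. Thus $B_0$ has $b$ slopes equal to $0$, and it is ordinary.
\end{proof}

\begin{lemma}\label{l:unram}
Let $v\notin S$ be a place of semistable ordinary reduction that does not split completely in $L$. There is a non-zero $h_v\in\La$ that annihilates $\bigoplus_{y\mid v}\partial_j A(K_{n,y})$ for all $n$ and $j$.
\end{lemma}

\begin{proof}
Let $\cA^0$ be the identity component of the N\'eron model at $v$, and let $m_v$ be the order of the geometric component group. Neither changes under unramified extension. The Verschiebung $(\cA^0)^{(p^j)}\to\cA^0$ is \'etale and surjective, because this holds on both fibres. Hence it is surjective on points with values in the strict henselization. It follows that the classes in $m_v\partial_jA(K_{n,y})$ are unramified.

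Put $N=T_A\otimes\La_{n,j}$, and let $\phi\in G_v$ lift the geometric Frobenius. By Shapiro's lemma, the unramified classes above $v$ form the group $N^{I_v}/(\phi-1)$. By the Cayley--Hamilton theorem, this group is annihilated by
$$e_v:=\det\big(1-\phi\mid T_A\otimes\La\big).$$
Now $e_v$ is a polynomial in $[v]$ with constant term $1$, and $[v]$ has infinite order. So $e_v\neq0$, and we take $h_v=m_ve_v$.
\end{proof}

\subsection{Selmer groups}\label{su:selmer}
Assume that $A$ is semistable, with ordinary reduction outside $S$. Let $\Sigma$ be the union of $S$ and the set of bad places. Then \eqref{e:FV} extends to an exact sequence of finite flat group schemes over $U$, and $\Sel_{p^j}(A/K_n)$ is a subgroup of $\coh^1_{\mathrm{fl}}(U_n,A[p^j])$ \cite{Ce}. Flat duality (\cite[III.8]{ADT}, \cite[Theorem 1.1]{DH}) gives a perfect $\Gamma$-invariant pairing
\begin{equation}\label{e:dual}
\coh^1_{\mathrm{fl}}(U_n,\Ker\tF^j)\times\coh^2_c(U_n,T_{A^t}/p^j)\lr\QQ_p/\ZZ_p.
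\end{equation}

\begin{proposition}\label{p:selmer}
In this situation, suppose that no place of $\Sigma$ splits completely in $L$ and that $f_{V_A}(1)\neq0$. Then there is an integer $e$ such that
\begin{equation}\label{e:bound}
p^e\,\tau_n\Sel_{p^\infty}(A/K_n)=0\quad\text{for all large }n.
\end{equation}
\end{proposition}

\begin{proof}
Put $f=f_{V_A}(1)$ and $h_0=\prod_{v\in\Sigma-S}h_v$. Since $A^t$ is isogenous to $A$, we also have $f=f_{V_{A^t}}(1)$. Set $h=f^\sharp fh_0\neq0$. We claim that, for each fixed $j$, the element $h\tau_n$ annihilates $\Sel_{p^j}(A/K_n)$ when $n$ is large.

Let $s\in\Sel_{p^j}(A/K_n)$, with image $\bar s\in\coh^1(U_n,T_A/p^j)$. At each place, $\bar s$ lies in the image of $\partial_j$. By Proposition \ref{p:ram} and Lemma \ref{l:unram}, the class $h_0\tau_n\bar s$ is trivial at every place above $\Sigma$. It therefore comes from $\coh^1_c(U_n,T_A/p^j)$, and $fh_0\tau_n\bar s=0$ by \eqref{e:HS}. By \eqref{e:FV}, the class $fh_0\tau_ns$ comes from $\coh^1_{\mathrm{fl}}(U_n,\Ker\tF^j)$. That group is annihilated by $f^\sharp$, by \eqref{e:dual} and \eqref{e:HS}. This proves the claim.

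Now put $e=\mu(h)+1$ and $j=e+1$, and let $n$ be large. The group $Z=\tau_n\Sel_{p^\infty}(A/K_n)$ is annihilated by $(\gamma^{p^n}-1)/\tau_n$, so it is a module over $\ZZ_p[\zeta_{p^n}]$. In this ring $h\tau_n$ divides $p^e$, by \eqref{e:mu}. The group $\Sel_{p^j}(A/K_n)$ maps onto $\Sel_{p^\infty}(A/K_n)[p^j]$, so the claim gives $p^eZ[p^{e+1}]=0$. Thus $Z$ has no element of order $p^{e+1}$, that is, $p^eZ=0$.
\end{proof}

\subsection{Proof of the main theorem}
It remains to prove case (b) of Theorem \ref{t:main}. We first establish \eqref{e:bound}.

Let $K'/K$ be a finite separable extension over which $A$ is semistable, with constant field of degree $d$ over $\FF$. Then $LK'=L(\eta|_{G_{K'}},c^d)$, and the hypotheses hold over $K'$. For large $n$ we have $\Gal(K_nK'/K_{n-1}K')=\Gal(K_n/K_{n-1})$. The kernel of restriction from $K_n$ to $K_nK'$ is killed by the degree of that extension, which is at most $[K':K]$. So \eqref{e:bound} over $K'$ implies \eqref{e:bound} over $K$, and we may assume that $A$ is semistable.

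If $v\notin S$, then $\kappa$, and hence $\delta_A$, has finite order on $I_v$. By Lemma \ref{l:raynaud} the reduction at $v$ is ordinary, so we are in the situation of \S\ref{su:selmer}. By hypothesis no place of $\Sigma$ splits completely. The representation
$$V_A\otimes\delta_A\simeq\textstyle\bigwedge^{g-1}\coh^1(A_{\bar K},\QQ_p)$$
is geometric, and therefore so is $V_A\otimes\eta$. Theorem \ref{t:nonzero} gives $f_{V_A}(1)\neq0$, and Proposition \ref{p:selmer} gives \eqref{e:bound}.

Return to the original field $K$, and let $n$ be large. By \eqref{e:bound}, the group $\Sel_{p^\infty}(A_n/K)$ has corank zero, so it is finite. Hence $A_n(K)$ and the $p$-primary part of the Tate--Shafarevich group of $A_n$ are finite. By the theorem of Kato and Trihan, the Birch and Swinnerton-Dyer conjecture holds for $A_n$, and in particular $L(A_n,1)\neq0$. The remaining assertions follow from \eqref{e:LAn} and Lemma \ref{l:fg}. \qed

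\section{The exceptional towers}\label{s:exc}

\subsection{Weight zero}
We prove Theorem \ref{t:counter}. Let $\pi\in\ZZ_p^\times$ be the unit Frobenius eigenvalue of $E/\FF$. The prime $p$ splits as $\fp\bar\fp$ in the imaginary quadratic field $M=\QQ(\pi)$, and we label the factors so that $(\pi)=\fp^a$.

\subsubsection{Theta series}
Let $m>\max(p,3)$ be a prime, and let $\ff$ be the prime-to-$p$ part of the ideal $(\pi^m-1)$. The $p$-part of this ideal is that of $(\pi-1)$. So for large $m$ the norm of $\ff$ exceeds $4$, and then $\cO_M^\times$ injects into $(\cO_M/\ff)^\times$. The order of $\pi$ in this group divides $m$, which is prime to $|\cO_M^\times|$. Hence there is a character $\varepsilon$ of $(\cO_M/\ff)^\times$ with
$$\varepsilon(\pi)=1,\qquad\varepsilon(\zeta)=\zeta^{-1}\quad(\zeta\in\cO_M^\times).$$

Let $k$ be a positive multiple of $12(p-1)$. The rule $(x)\mapsto\varepsilon(x)x^{k+1}$ is well defined on principal ideals prime to $\ff$. Extend it to a Hecke character $\psi_k$ modulo $\ff$. Then
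\begin{equation}\label{e:psi}
\psi_k(\fp)^a=\pi^{k+1}.
\end{equation}
Put $N_0=|\mathrm{disc}(M)|\cdot\mathrm{N}\ff$, which is prime to $p$ and independent of $k$. By Hecke's theorem \cite[Theorem 4.8.2]{Miy}, the theta series $\theta_k$ of $\psi_k$ lies in $S_{k+2}(\Gamma_1(N_0))$. It is an eigenform at $p$, with Hecke polynomial $(1-\psi_k(\fp)u)(1-\psi_k(\bar\fp)u)$.

Choose a prime $\ell\neq p$ and put $N=N_0\ell^{r}$. The forms $\theta_k(\ell^iz)$, for $0\leq i<r$, are linearly independent eigenforms at $p$ of level $N$, all with this Hecke polynomial.

\subsubsection{The tower}
Let $Y=Y_1(N)_{\FF}$, let $K$ be its function field, and let $\varphi\colon\mathcal E\to Y$ be the universal elliptic curve. Take $\eta=\delta_{\mathcal E}$ and $c=\pi$, a pair of weight zero, and put $L=L(\eta,\pi)$. By Igusa's theorem \cite[\S12.6]{KMa}, $\eta$ maps the inertia group at each supersingular point onto $\ZZ_p^\times$. It is unramified on the ordinary locus $Y^{\mathrm{ord}}$, and has finite order at the cusps. So $S$ is the set of supersingular places, and these are totally ramified.

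Let $Z_k(u)\in\ZZ[[u]]$ be the $L$-function of $\Sym^kR^1\varphi_*\QQ_\ell$ on $Y$. As $k>0$, it is the polynomial $\det(1-u\Phi\mid\coh^1_c)$. By Deligne \cite{De}, the eigenvalues of the $p$-power geometric Frobenius on the parabolic quotient of $\coh^1_c$ are the reciprocal roots of
$$\det\big(1-T_pu+p^{k+1}\langle p\rangle u^2\mid S_{k+2}(\Gamma_1(N))\big),$$
where $\langle p\rangle$ denotes the diamond operator. By \eqref{e:psi}, $Z_k$ vanishes to order at least $r$ at $u=\pi^{-k-1}$.

For a closed point $x\in Y^{\mathrm{ord}}$, let $\eta_x$ be the unit root of $\mathcal E_x$. It is the value of $\eta$ on the geometric Frobenius at $x$. Apart from $\eta_x^k$, all Frobenius eigenvalues of the $k$th symmetric power at $x$ are divisible by $q^{\deg x}$. At a supersingular point all of them are. Hence
$$Z_k(u)=G_k(u)\prod_{x\in Y^{\mathrm{ord}}}\big(1-\eta_x^ku^{\deg x}\big)^{-1},\qquad G_k\in1+qu\,\ZZ_p[[qu]],$$
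and $G_k$ has no zero or pole on the closed unit disc. Put
$$\Theta^\circ(u)=\Theta(u)\prod_{v\text{ a cusp}}\big(1-[v]u^{\deg v}\big).$$
Since $\kappa^{-k}([x])=\eta_x^k\pi^{-k\deg x}$, we obtain
$$\kappa^{-k}(\Theta^\circ)(u)=Z_k(\pi^{-k}u)/G_k(\pi^{-k}u).$$
This vanishes to order at least $r$ at the point $u=\pi^{-1}$, which does not depend on $k$.

The derivatives of $\Theta^\circ$ of order less than $r$ at $\pi^{-1}$ are thus elements of $\La$ killed by infinitely many characters, so they are zero. The factors at the cusps are non-zero at $\pi^{-1}$, and $\La$ is a domain. Therefore
\begin{equation}\label{e:vanish}
\Theta(u)\ \text{vanishes to order at least $r$ at }u=\pi^{-1}.
\end{equation}

\subsubsection{End of the proof}
By \eqref{e:vanish} and \eqref{e:padicL}, $\cL_{E,L}=0$, and so $X_p(E/L)$ is not torsion.

The product of $\omega(\Theta)$ over the $p^n$ characters of $\Gal(K_n/K)$ is the zeta function of $K_n$ with finitely many Euler factors removed. Those factors do not vanish at $\pi^{-1}$. Hence $\pi$ is a Frobenius eigenvalue of the Jacobian $J_n$ of $K_n$, with multiplicity at least $rp^n$. By Tate's theorem \cite{Ta}, the group $\mathrm{Hom}(J_n,E)$ has rank at least $2rp^n$. This is the rank of $E(K_n)$.

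The fine Selmer group is the direct limit over $n$ of the groups of classes in $\coh^1_{\mathrm{fl}}(U_n,E[p^\infty])$ that are trivial at all places above $S$, where $U=C-S$. The \'etale part $D=E(\bar\FF)[p^\infty]$ is a direct factor of $E[p^\infty]$. So $\varinjlim\coh^1_c(U_n,D)$ maps to the fine Selmer group. The kernel comes from the invariants of $D$ at the places of $L$ above $S$, and it is finite because those places have finite residue fields.

By \eqref{e:HS}, this direct limit is the kernel of $1-\Phi$ on the cofree module $P(T_E)\otimes\varinjlim\La_{n,j}$. Its determinant is $f_{V_E}(1)=f_{\QQ_p}(\pi^{-1})$, which is zero by Lemma \ref{l:crew} and \eqref{e:vanish}. Hence the fine Selmer group has positive $\La$-corank. \qed

\begin{remark}\label{r:parity}{\em
Since $p$ splits in $M$, some automorphism of $\bar\QQ$ fixes all $p$-power roots of unity and exchanges $\pi$ with $\bar\pi$. It follows that every $L(E,\omega,s)$ vanishes to even order at $s=1$. So the growth of the rank in Theorem \ref{t:counter} is not forced by parity.}
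\end{remark}

\subsection{Completely split places}\label{su:split}
The condition on split places cannot be omitted from \eqref{e:bound}.

\begin{proposition}\label{p:split}
Let $E/K$ be a semistable elliptic curve with a place $v$ of split multiplicative reduction, and let $L=L(\delta_E,1)$. Then the exponent of $\tau_n\Sel_{p^\infty}(E/K_n)$, which may be infinite, tends to infinity with $n$.
\end{proposition}

\begin{proof}
The curve $E$ is non-isotrivial, so it is ordinary and has supersingular places. By Lemma \ref{l:raynaud} these form the set $S$, and we are in the situation of \S\ref{su:selmer}.

The group $G_v$ acts trivially on $T_E$, whose character is $\kappa^{-1}$. For $k>1$ the character $V_E\otimes\kappa^k=\kappa^{k-1}$ is ramified, so \eqref{e:boundary} shows that $1$ is an eigenvalue of $\Phi$ on $\coh^1_c(\bar U,V_E\otimes\kappa^k)$. Hence $f_{V_E}(1)=0$, and the module $Q=P(T_E)/(1-\Phi)$ is not torsion. Choose a linear form $Q\to\La$ that takes a value $h\neq0$.

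Suppose that $p^e$ annihilates $\tau_n\Sel_{p^\infty}(E/K_n)$ for infinitely many $n$. Fix $j$, take such an $n$ large, and put $H=\coh^1_{\mathrm{fl}}(U_n,\Ker\tF^j)$. The image of $H$ in $\coh^1(K_{n,y},E)$ is zero for $y\in U_n$, by Lang's theorem. For the other places $y$ it lies in the kernel of $\tF^j$, which is dual to $\partial_jE(K_{n,y})$ by local duality \cite[III.7.8]{ADT}. That group is annihilated by $\tau_n$ if $y$ lies above $S$, by Proposition \ref{p:ram}. It is annihilated by $2$ if $y$ is multiplicative, because $\tV^j$ is surjective on the points of a Tate curve. So $2\tau_nH$ maps into $\Sel_{p^\infty}(E/K_n)$.

The kernel of $H\to\coh^1_{\mathrm{fl}}(K_n,E[p^\infty])$ is a quotient of $E^{(p^j)}(K_n)[p^\infty]$. On this group $\gamma$ acts by $b=\kappa(\tilde\gamma)^{-1}$, where $\tilde\gamma\in G_K$ is a fixed lift. Therefore $h_1\tau_n^2H=0$, where $h_1=2p^e(\gamma-b)$.

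By \eqref{e:dual} and \eqref{e:HS}, the element $h_1^\sharp\tau_n^2$ annihilates $Q\otimes\La_{n,j}$. Hence $hh_1^\sharp\tau_n^2$ is zero in $\La_{n,j}$. Evaluating at a character of order $p^n$ and using \eqref{e:mu}, we get $j\leq\mu(hh_1^\sharp)+2$. Since $j$ was arbitrary, this is a contradiction.
\end{proof}

In the tower of Proposition \ref{p:split}, either the Mordell--Weil rank or the exponent of the Tate--Shafarevich group is therefore unbounded. We do not know whether the rank stays bounded.

\end{document}
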